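\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\zN}{\mathbb N}
\newcommand{\zT}{\mathbb T}
\newcommand{\zC}{\mathbb C}
\newcommand{\zK}{\mathbb K}
\newcommand{\kAP}{\mathcal{AP}_b}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\LL}{\mathcal L}
\newcommand{\spa}{\operatorname{span}}

\title{Reflexivity and the recognition of chaos in linear dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardeccia and Muro showed that, on a reflexive Banach space, chaos is detected by long arithmetic progressions of bounded step in the sets of return times. We prove that this property characterizes reflexive Banach spaces among Banach lattices, among complex Fr\'echet spaces with an unconditional basis, and among all separable complex Fr\'echet spaces $Y$ if the operators act on $\ell_2(Y)$. Our counterexamples have dense small periodic sets, and they answer two questions of these authors. On the non-reflexive Banach spaces of these classes no other Borel criterion can work either: the chaotic operators form a complete analytic set.
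\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a separable Fr\'echet space $X$ is called hypercyclic if one of its orbits is dense, and chaotic if moreover its periodic points are dense. This is Devaney's notion of chaos, which entered linear dynamics with the work of Godefroy and Shapiro \cite{GS}; we refer to \cite{BM,GEP} for the general theory. The two halves of the definition are of a different nature. Hypercyclicity can be tested on open sets, by Birkhoff's transitivity theorem, whereas a periodic point is an exact solution of an equation.

Many strengthenings of hypercyclicity are defined by asking that the return sets $N_T(x,U)=\{n:T^nx\in U\}$ of some vector $x$ belong to a given family $\mathcal F$, and Bonilla and Grosse-Erdmann \cite{BGE} asked whether chaos is one of them. The best known of these notions, frequent hypercyclicity \cite{BG}, neither implies chaos nor follows from it \cite{BM,Men}. Cardeccia and Muro \cite{CM} found the right family for reflexive Banach spaces. It is the family $\kAP$ of sets containing arbitrarily long arithmetic progressions with bounded common difference. Their proof passes through an intermediate property taken from Huang and Ye \cite{HY}, that of having dense small periodic sets:
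\[
\text{chaotic}\ \Longrightarrow\ \text{hypercyclic with dense small periodic sets}\ \Longrightarrow\ \kAP\text{-hypercyclic}.
\]
They reversed both arrows for adjoint operators on dual Banach spaces, and showed with a weighted shift on $c_0$ that the second one cannot be reversed in general. They left the following two problems \cite[Questions 4.1 and 4.2]{CM}.

\begin{question}\label{q1}
Does the equivalence of these three properties extend to Fr\'echet spaces?
\end{question}

\begin{question}\label{q2}
Must a hypercyclic operator with dense small periodic sets be chaotic?
\end{question}

Both are instances of a broader problem.

\begin{question}\label{q3}
On which spaces do arithmetic progressions detect chaos? Where they do not, can some other criterion take their place?
\end{question}

We answer Question \ref{q3} for three large classes of spaces: Banach lattices, complex Fr\'echet spaces with an unconditional basis, and the spaces $\ell_p(Y)$ and $c_0(Y)$ over an arbitrary separable complex Fr\'echet space $Y$. In each class, the theorem of Cardeccia and Muro holds on the reflexive Banach spaces and on no other space (Theorem \ref{main}). The counterexamples have dense small periodic sets, so Questions \ref{q1} and \ref{q2} have negative answers. For instance, each of $\ell_1$, $c_0$, $L_1[0,1]$, $C[0,1]$, $H(\zC)$ and $\zC^{\zN}$ carries a hypercyclic operator with dense small periodic sets whose only periodic point is $0$.

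For Banach spaces we obtain a dichotomy. In the reflexive case the chaotic operators form a Borel set. In the non-reflexive case they form a complete analytic set, and every Borel condition which is necessary for chaos is also satisfied by a mixing, frequently hypercyclic operator without nonzero periodic points (Theorem \ref{trees} and Corollary \ref{nocriterion}). On these spaces there is therefore no transitivity theorem for chaos, and no Borel property of the generic orbit detects it.

The closest earlier results that we know are the following. Weighted shifts cannot answer Question \ref{q2}: on a space with an unconditional basis, a weighted backward shift with dense small periodic sets is chaotic \cite[Corollary 3.16]{CM}. Frequently hypercyclic shifts which are not chaotic exist on $c_0$ and on $H(\zC)$, see \cite{CGM}. Grivaux, Matheron and Menet \cite[Section 3]{GMM} proved that chaos is Borel on Hilbert space, where they also found some non-Borel dynamical classes. The model for our main statement is the characterization of reflexivity by the mean ergodic theorem, due to Fonf, Lin and Wojtaszczyk \cite{FLW} for spaces with a basis.

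The idea in the Banach case is that a small periodic set only requires small backward orbits of every finite length, while a periodic point requires an infinite one. Passing from the former to the latter is a compactness argument, and we show that in any non-reflexive space it can be made to fail along a prescribed tree. The underlying picture is that of shifts on directed trees, whose periodic points were described by Grosse-Erdmann and Papathanasiou \cite{GP}. In the non-normable case we use instead nuclear perturbations of diagonal operators, as did de la Rosa, Frerick, Grivaux and Peris \cite{DFGP} to produce chaos. We add resonances which push every periodic point out of the space but are negligible for a given seminorm.

Section \ref{prelim} collects the definitions and the known results that we need. Section \ref{secmain} contains the main theorem. Non-reflexive Banach spaces are treated in Subsection \ref{secbanach}, the complexity of chaos in Subsection \ref{seccomplexity}, and non-normable spaces in Subsection \ref{secfrechet}. In Section \ref{final} we show that some hypothesis on the space is needed, and we list some questions.

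\section{Preliminaries}\label{prelim}

We write $\zN=\{1,2,\dots\}$, $\zN_0=\zN\cup\{0\}$ and $\omega=\zK^{\zN}$, where $\zK$ is the scalar field. Operators are linear and continuous, and $g\otimes z$ is the operator $x\mapsto g(x)z$. If $Y$ is a Fr\'echet space and $1\le p<\infty$, then $\ell_p(Y)$ is the Fr\'echet space of sequences in $Y$ which are $p$-summable for every continuous seminorm. The space $c_0(Y)$ is defined similarly.

Let $T$ be an operator on a separable Fr\'echet space $X$, and let $U,V$ denote nonempty open subsets of $X$.
\begin{enumerate}
\item $T$ is \emph{mixing} if for all $U,V$ we have $T^n(U)\cap V\ne\emptyset$ for all large $n$.
\item $T$ is \emph{frequently hypercyclic} if there is $x$ such that every $N_T(x,U)$ has positive lower density.
\item $T$ is \emph{$\kAP$-hypercyclic} if there is $x$ such that every $N_T(x,U)$ contains arbitrarily long arithmetic progressions with a common difference depending only on $U$.
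\item $T$ has \emph{dense small periodic sets} if every $U$ contains a nonempty closed set which is invariant under some $T^k$, $k\ge1$.
\end{enumerate}
A \emph{backward orbit} of $x$ is a sequence $(x^{(n)})_{n\ge0}$ with $x^{(0)}=x$ and $Tx^{(n+1)}=x^{(n)}$.

The next statement gathers Propositions 3.3, 3.7 and 3.9 and Theorem 3.11 of \cite{CM}.

\begin{theorem}[Cardeccia--Muro]\label{CM}
Let $T$ be an operator on a separable Fr\'echet space $X$.
\begin{enumerate}[label=(\alph*)]
\item $T$ has dense small periodic sets if and only if for every $U$ there are $k$ and $x$ with $T^{jk}x\in U$ for all $j\ge1$.
\item $T$ is $\kAP$-hypercyclic if and only if it is hypercyclic and for every $U$ there is $k$ such that $\bigcap_{j=1}^mT^{-jk}(U)\neq\emptyset$ for all $m$. In particular, hypercyclic operators with dense small periodic sets are $\kAP$-hypercyclic.
\item If $X$ is a Banach space and $T$ is $\kAP$-hypercyclic, then $X$ lies in the norm closure of the set of periodic points of $T^{**}$.
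\item If $X$ is a reflexive Banach space, then $T$ is chaotic if and only if it is $\kAP$-hypercyclic.
\end{enumerate}
\end{theorem}

For a separable Banach space $X$, let $\LL_M(X)$ be the set of operators of norm at most $M$ with the strong operator topology. It is a Polish space, and $(T,x)\mapsto T^nx$ is continuous on $\LL_M(X)\times X$.

A \emph{tree} is a set of finite sequences of positive integers which contains the empty sequence $\emptyset$ and is closed under initial segments. The trees form a compact subset $\Tr$ of $\{0,1\}^{\zN^{<\zN}}$. A tree is \emph{ill-founded} if it has an infinite branch, and \emph{well-founded} otherwise. The ill-founded trees form a complete analytic subset of $\Tr$ \cite[Theorem 27.1]{Kec}. In particular this set is not coanalytic, and hence not Borel.

\section{$\kAP$-hypercyclic operators and reflexivity}\label{secmain}

This section is devoted to the proof of the following converse of Theorem \ref{CM}(d). Banach spaces may be real or complex, and non-normable spaces are taken to be complex.

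\begin{theorem}\label{main}
Let $X$ be a separable infinite-dimensional Fr\'echet space. Suppose that $X$ has an unconditional basis, or is a Banach lattice, or is isomorphic to $\ell_p(Y)$ $(1\le p<\infty)$ or $c_0(Y)$ for some Fr\'echet space $Y$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ is isomorphic to a reflexive Banach space;
\item every $\kAP$-hypercyclic operator on $X$ is chaotic;
\item every hypercyclic operator on $X$ with dense small periodic sets is chaotic.
\end{enumerate}
If $X$ is a Banach space, they are also equivalent to each of the following:
\begin{enumerate}[label=(\roman*),start=4]
\item every mixing, frequently hypercyclic operator on $X$ with dense small periodic sets has a nonzero periodic point;
\item for every $M$, the chaotic operators form a Borel subset of $\LL_M(X)$.
\end{enumerate}
\end{theorem}

Since $\ell_2(Y)$ is a reflexive Banach space exactly when $Y$ is, we get a characterization with no structural hypothesis.

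\begin{corollary}
A nonzero separable complex Fr\'echet space $Y$ is isomorphic to a reflexive Banach space if and only if every $\kAP$-hypercyclic operator on $\ell_2(Y)$ is chaotic.
\end{corollary}

Theorem \ref{main} will be deduced from Theorems \ref{trees} and \ref{frechet} at the end of the section.

\subsection{Non-reflexive Banach spaces}\label{secbanach}

\begin{theorem}\label{trees}
Let $X$ be a separable Banach space with a complemented subspace isomorphic to $\ell_p(Y)$ $(1\le p<\infty)$ or $c_0(Y)$, where $Y$ is not reflexive. There is a norm-continuous family $(T_\theta)_{\theta\in\Tr}$ of operators on $X$, any two of which differ by a nuclear operator, such that:
\begin{enumerate}[label=(\alph*)]
\item every $T_\theta$ is mixing, frequently hypercyclic and has dense small periodic sets;
\item if $\theta$ is ill-founded, then $T_\theta$ is chaotic;
\item if $\theta$ is well-founded, then $T_\theta$ has no nonzero eigenvalue and no nonzero periodic point.
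\end{enumerate}
\end{theorem}

As $\ell_1\cong\ell_1(\ell_1)$ and $c_0\cong c_0(c_0)$, the theorem applies to every separable space containing a complemented copy of $\ell_1$ or, by Sobczyk's theorem, any copy of $c_0$. It also applies to spaces containing neither, such as the $\ell_2$-sum of copies of the James space.

Non-reflexivity enters only through the next lemma. Its proof is the classical construction of a norming Markushevich basis (see \cite[Chapter 1]{HMVZ}), with one extra step.

\begin{lemma}\label{biorthogonal}
Let $Y$ be a separable non-reflexive Banach space. There are $f\in Y^*$, $C>0$ and a biorthogonal system $(z_k,g_k)_{k\ge1}$ in $Y\times Y^*$, with $\|z_k\|=1$, such that:
\begin{enumerate}[label=(\alph*)]
\item the span of the $z_k$ is dense in $Y$;
\item $\|y\|\le C\sum_k|g_k(y)|$ for every $y\in Y$ (the sum may be infinite);
\item $f(z_k)\ge1$ for every $k\in3\zN$.
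\end{enumerate}
\end{lemma}

\begin{proof}
Take $\xi\in Y^{**}\setminus Y$ of norm one, put $G=\ker\xi\subset Y^*$, and choose $f$ with $\xi(f)=2$. The norm of $y\in Y$ as a functional on $G$ is $\operatorname{dist}(y,\zK\xi)$. This is equivalent to $\|y\|$, because the direct sum $Y\oplus\zK\xi$ is topological. By separability there are $C$ and a sequence $(\phi_l)$ in the unit ball of $G$ with $\|y\|\le C\sup_l|\phi_l(y)|$ for all $y$. Let $(y_l)$ be dense in $Y$.

Suppose that a biorthogonal system $(z_i,g_i)_{i<k}$ with $g_i\in G$ has been built, and let $P=\sum_{i<k}g_i\otimes z_i$.

If $k\equiv0\pmod3$, Helly's theorem applied to $\xi$ gives $s\in Y$ with $\|s\|\le2$, $f(s)=2$ and $g_i(s)=0$ for $i<k$. Put $z_k=s/\|s\|$. If $k\equiv1$, take the first $y_l$ outside $\spa\{z_i:i<k\}$ and let $z_k$ be the normalization of $y_l-Py_l$. In both cases $Pz_k=0$. Choose $g\in G$ with $g(z_k)=1$ and put $g_k=g-P^*g$.

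If $k\equiv2$, take the first $\phi_l$ outside $\spa\{g_i:i<k\}$, which exists because the $\phi_l$ separate the points of $Y$. Put $g=\phi_l-P^*\phi_l$ and choose $y$ with $g(y)\ne0$. Let $z_k$ be the normalization of $y-Py$, and let $g_k=g/g(z_k)$.

The system obtained is biorthogonal and satisfies (a) and (c). Every $\phi_l$ is a finite combination of the $g_k$, with coefficients $\phi_l(z_k)$ of modulus at most one. This gives (b).
\end{proof}

The positive properties will follow from a variant of the usual criteria for mixing and frequent hypercyclicity. The point is that the backward chains in (a) may be unrelated for different values of $n$.

\begin{lemma}\label{criterion}
Let $T$ be an operator on a separable Banach space $X\neq\{0\}$, and let $D$ be a dense subspace each of whose vectors is annihilated by some power of $T$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that for every $y\in D$ there are a constant $C_y$ and vectors $S_ny$, $n\ge1$, with
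\[
T^nS_ny=y,\qquad\|T^{n-i}S_ny\|\le C_y2^{-i}\quad(0\le i\le n).
\]
Then $T$ is mixing, frequently hypercyclic and has dense small periodic sets.
\item If every $y\in D$ has a backward orbit with $\sum_n\|y^{(n)}\|<\infty$, then the periodic points of $T$ are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y,y'\in D$ we have $y+S_ny'\to y$, and $T^n(y+S_ny')=y'$ for large $n$. So $T$ is mixing.

Let $k$ be so large that $T^ky=0$, and put $x=\sum_{q\ge1}S_{qk}y$. For $r\ge1$,
\[
\|T^{rk}x-y\|=\Big\|\sum_{q>r}T^{rk}S_{qk}y\Big\|\le\frac{C_y}{2^k-1}.
\]
By Theorem \ref{CM}(a), $T$ has dense small periodic sets.

Finally let $(y_l)$ be dense in $D$, and choose $N_l\ge l$ with $T^{N_l}y_l=0$ and $C_{y_l}2^{-N_l}\le2^{-l}$. By \cite[Lemma 6.19]{BM} there are pairwise disjoint sets $E_l\subset[N_l,\infty)$ of integers, of positive lower density, such that $|n-n'|\ge N_l+N_{l'}$ for distinct $n\in E_l$ and $n'\in E_{l'}$. The series $x=\sum_l\sum_{n\in E_l}S_ny_l$ converges absolutely. For $n'\in E_{l'}$, the terms with $n<n'$ are annihilated by $T^{n'}$, so that
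\[
\|T^{n'}x-y_{l'}\|\le\sum_lC_{y_l}\sum_{i\ge N_l+N_{l'}}2^{-i}\le2^{1-l'}.
\]
Hence $x$ is frequently hypercyclic.

(b) If $T^ky=0$, then $\sum_{q\ge0}y^{(qk)}$ is fixed by $T^k$. It tends to $y$ as $k\to\infty$.
\end{proof}

We now define the operators of Theorem \ref{trees}. Fix $f$, $C$ and $(z_k,g_k)$ as in Lemma \ref{biorthogonal}.

\medskip\noindent\emph{The shift.}
Let $(k_m)$ be a sequence in which every positive integer occurs infinitely often. Let $J=\{j_1<j_2<\cdots\}$ be a set of integers with $j_1\ge2$, and put $\kappa(j_m)=k_m$. We say that the position $j\in J$ \emph{tests} $\kappa(j)$. For $i\in\zN_0$ define a weight $w_i$ and an operator $A_i$ on $Y$ by
\[
\begin{array}{lll}
w_i=4,&A_i=w_iI&\text{if }i\notin J,\\[3pt]
w_i=(1+\|g_{\kappa(i)}\|)^{-1},\quad&A_i=w_i\,(I-g_{\kappa(i)}\otimes z_{\kappa(i)})\quad&\text{if }i\in J.
\end{array}
\]
Then $\|A_i\|\le4$. Put $W_0=1$ and $W_i=w_0\cdots w_{i-1}$. We choose the $j_m$ increasing so fast that
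\[
2^i\le W_i\le4^i\qquad(i\in\zN_0).
\]
By biorthogonality,
\begin{equation}\label{tests}
\begin{cases}
A_iz_k=w_iz_k\ \text{ and }\ g_k\circ A_i=w_ig_k&\text{if $i$ does not test $k$},\\
g_k\circ A_i=0&\text{if $i$ tests $k$}.
\end{cases}
\end{equation}

Let $V$ be the set of nonempty finite sequences of elements of $J$. We write $vj$ for the sequence $v$ followed by $j$, and $t(v)$ for the sum of the numbers $j+1$ over all entries $j$ of $v$. We may assume that $X=X_0\oplus_1Z$, where $Z$ is the $\ell_p$-sum or the $c_0$-sum of copies of $Y$ indexed by $V\times\zN_0$. The coordinates of $x\in X$ in $Z$ are denoted by $x_{v,i}$, and $y[v,i]$ is the vector whose only coordinate is $y$, at the place $(v,i)$. Let $B:X\to Z$ be the operator given by $(Bx)_{v,i}=A_ix_{v,i+1}$.

\medskip\noindent\emph{The coefficients.}
Let $J_0$ be the infinite set consisting of the first position which tests $k$, for each $k\in3\zN$. Fix an injection $\iota:V\times\zN_0\to J_0$. Given $\theta\in\Tr$, we attach to every $v\in V$ a label $\tau(v)\in\theta$. Sequences of length one have label $\emptyset$, and
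\[
\tau(vj)=\begin{cases}
\tau(v)^\frown r&\text{if }j=\iota(v,r)\text{ for some }r\ge1\text{ with }\tau(v)^\frown r\in\theta,\\
\emptyset&\text{otherwise}.
\end{cases}
\]
For $v\in V$ and $j\in J$ put
\[
\alpha_{vj}=\begin{cases}2^{1-j}&\text{if }\tau(vj)\ne\emptyset,\\2^{-t(vj)^2}&\text{if }\tau(vj)=\emptyset.\end{cases}
\]
Note that $0<\alpha_{vj}\le1$.

\medskip\noindent\emph{The operator.}
Choose vectors $b_{(j)}\in X_0$, $j\in J$, which span a dense subspace of $X_0$ and satisfy $\sum_j\|b_{(j)}\|\le1$. For the longer sequences put $b_{vj}=\alpha_{vj}z_{\kappa(j)}[v,j]$. We define
\[
T_\theta x=Bx+\sum_{v\in V}f(x_{v,0})\,b_v .
\]
At most $2^t$ sequences $v$ have $t(v)=t$. Since $\iota$ is injective, a given $j$ can satisfy $\tau(vj)\neq\emptyset$ for only one $v$, which does not depend on $\theta$. Therefore $\sum_v\sup_\theta\|b_v\|<\infty$, and $T_\theta-B$ is nuclear. Each $b_v$ is a locally constant function of $\theta$, so $\theta\mapsto T_\theta$ is norm-continuous.

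\begin{proof}[Proof of Theorem \ref{trees}]
Write $T=T_\theta$ and let $D=\spa\{T^nb_v:n\ge0,\ v\in V\}$.

Given $v$, $i$ and $k$, let $j$ be the first position $j\ge i$ which tests $k$. By \eqref{tests}, $T^{j-i}b_{vj}$ is a nonzero multiple of $z_k[v,i]$. Hence $D$ is dense. Moreover, $T$ sends the coordinate $(v,i+1)$ into the coordinate $(v,i)$, sends the coordinate $(v,0)$ into $\zK b_v$, and vanishes on $X_0$. By induction on the length of $v$, every $b_v$ is annihilated by a power of $T$, and so is every vector of $D$. The vectors satisfying either hypothesis of Lemma \ref{criterion} form a $T$-invariant subspace, so it is enough to check these hypotheses for the vectors $b_v$.

For $v\in V$ and $j\in J_0$, put $k=\kappa(j)$ and
\[
c_i=\frac{z_k[v,i]}{f(z_k)\,W_i}\qquad(0\le i\le j).
\]
Here $f(z_k)\ge1$, and no position before $j$ tests $k$. Hence
\begin{equation}\label{chain}
Tc_0=b_v,\qquad Tc_{i+1}=c_i\quad(i<j),\qquad\|c_i\|\le2^{-i},
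\end{equation}
and this chain ends at
\begin{equation}\label{end}
c_j=\gamma\, b_{vj},\qquad0<\gamma=\frac1{f(z_k)W_j\alpha_{vj}}\le\frac{2^{-j}}{\alpha_{vj}}.
\end{equation}

(a) Given $n\ge1$, choose $j\in J_0$ with $j\ge n$ and put $S_nb_v=c_{n-1}$. By \eqref{chain}, Lemma \ref{criterion}(a) applies.

(b) Let $(r_1,r_2,\dots)$ be an infinite branch of $\theta$, and fix $v\in V$. Define
\[
v_0=v\,\iota(v,0),\qquad v_m=v_{m-1}\,\iota(v_{m-1},r_m)\quad(m\ge1).
\]
Then $\tau(v_0)=\emptyset$ and $\tau(v_m)=(r_1,\dots,r_m)$. Follow the chain \eqref{chain} from $b_v$ back to a multiple of $b_{v_0}$, then the corresponding multiple of the chain from $b_{v_0}$ back to a multiple of $b_{v_1}$, and so on. This produces a backward orbit of $b_v$. Before rescaling, the norms in each chain add up to at most $2$. By \eqref{end}, every factor $\gamma$ after the first is at most $1/2$. So the backward orbit is summable, and $T$ is chaotic by (a) and Lemma \ref{criterion}(b).

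(c) Let $\theta$ be well-founded. We prove that a backward orbit with $\|x^{(n)}\|\le R^{n+1}$ for some $R\geq1$ and all $n$ must be zero. This is enough, because a periodic point has a bounded backward orbit, and an eigenvector $x$ with eigenvalue $\lambda\ne0$ has the backward orbit $(\lambda^{-n}x)$.

By \eqref{tests} and the definition of $T$, the number $g_k((Tx)_{v,i})$ equals $w_ig_k(x_{v,i+1})$ if $i$ does not test $k$, and $\alpha_{vi}f(x_{vi,0})$ if it does. So if $j$ is the first position $j\ge i$ which tests $k$, then
\begin{equation}\label{supply}
g_k\big(x^{(n)}_{v,i}\big)=\frac{W_j}{W_i}\,\alpha_{vj}\,f\big(x^{(n+j-i+1)}_{vj,0}\big).
\end{equation}
Put $a(v,n)=|f(x^{(n)}_{v,0})|$. Lemma \ref{biorthogonal}(b) and \eqref{supply} with $i=0$ give
\[
a(v,n)\le C\|f\|\sum_{j\in J}4^j\alpha_{vj}\,a(vj,n+j+1).
\]
Let $K=\max(8,C\|f\|)$. Since $\sum_{j\in J}2^{-j}<1$, whenever $a(v,n)>0$ there is $j\in J$ with
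\[
a(vj,n+j+1)\ge K^{-(j+1)}\alpha_{vj}^{-1}\,a(v,n).
\]
Suppose that $a(v,n)>0$ for some $v$ and $n$. Iterating, and using that all the coefficients $\alpha$ are at most $1$, we find successive one-letter extensions $v_1,v_2,\dots$ of $v$ such that
\[
K^{-t(v_m)}\alpha_{v_m}^{-1}\,a(v,n)\le a\big(v_m,\,n+t(v_m)-t(v)\big)\le\|f\|\,R^{\,n+t(v_m)+1}.
\]
If $\tau(v_m)\ne\emptyset$ for all large $m$, these labels would form an infinite branch of $\theta$. So $\alpha_{v_m}^{-1}=2^{t(v_m)^2}$ for infinitely many $m$. As $t(v_m)\to\infty$, this contradicts the last inequality.

Thus $a$ vanishes identically. By \eqref{supply} and Lemma \ref{biorthogonal}(b), all the coordinates $x^{(n)}_{v,i}$ are zero. Therefore every $x^{(n)}$ lies in $X_0$, and $x^{(n)}=Tx^{(n+1)}=0$.
\end{proof}

\subsection{The complexity of chaos}\label{seccomplexity}

In the reflexive case, Theorem \ref{CM} is a criterion for chaos with only countable quantifiers.

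\begin{proposition}\label{borel}
If $X$ is a separable reflexive Banach space, then the chaotic operators form a Borel subset of $\LL_M(X)$.
\end{proposition}

\begin{proof}
For fixed open sets $U,V$ and integers $n,k,m$, the conditions $T^n(U)\cap V\ne\emptyset$ and $\bigcap_{j=1}^mT^{-jk}(U)\ne\emptyset$ are open in $\LL_M(X)$. Let $U$ and $V$ run through a countable base, and apply Birkhoff's theorem and Theorem \ref{CM}(b),(d).
\end{proof}

Theorem \ref{trees} rules out any such criterion on the spaces that it covers.

\begin{corollary}\label{nocriterion}
Let $X$ be as in Theorem \ref{trees}, and let $M\ge\sup_\theta\|T_\theta\|$.
\begin{enumerate}[label=(\alph*)]
\item The chaotic operators form a complete analytic subset of $\LL_M(X)$. This set is not Borel even for the operator norm.
\item Every coanalytic subset of $\LL_M(X)$ which contains all the chaotic operators of $\LL_M(X)$ also contains a mixing, frequently hypercyclic operator with dense small periodic sets and no nonzero periodic point.
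\item There is no Borel set $\mathcal P\subset\LL_M(X)\times X$ such that a hypercyclic $T\in\LL_M(X)$ is chaotic exactly when $(T,x)\in\mathcal P$ for a residual set of vectors $x$. The same holds with ``for every hypercyclic vector $x$'' in place of ``for a residual set of vectors $x$''.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) An operator is chaotic if and only if there is a sequence $(x_n)_{n\geq0}$ such that $x_0$ is hypercyclic and $(x_n)_{n\ge1}$ is a dense sequence of periodic points. So the set is analytic. Its preimage under the norm-continuous map $\theta\mapsto T_\theta$ is the set of ill-founded trees.

(b) The preimage of the given set is coanalytic and contains every ill-founded tree. So it also contains a well-founded tree.

(c) The pairs $(T,x)$ with $x$ hypercyclic for $T$ form a $G_\delta$ set, and so do the hypercyclic operators. The first condition on $T$ is Borel by the Montgomery--Novikov theorem \cite[Theorem 16.1]{Kec}, and the second is coanalytic. Either characterization would contradict (b).
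\end{proof}

Cardeccia and Muro also characterized chaos on arbitrary Fr\'echet spaces through a single orbit, by requiring that suitable parts of the orbit be weakly precompact \cite[Proposition 3.14]{CM}. Part (c) shows that this requirement cannot be traded for a Borel condition satisfied by the generic orbit.

\subsection{Non-normable Fr\'echet spaces}\label{secfrechet}

In this subsection all spaces are complex.

\begin{theorem}\label{frechet}
Let $X$ be a separable non-normable Fr\'echet space which has an unconditional basis, or is of the form $\ell_p(Y)$ or $c_0(Y)$. Then $X$ supports a hypercyclic operator with dense small periodic sets which is not chaotic. The operator can be chosen without nonzero periodic points if $X$ has a continuous norm, if $X=\omega$, or if $X$ is $\ell_p(Y)$ or $c_0(Y)$.
\end{theorem}

This covers nuclear spaces such as $H(\zC)$ and $C^\infty[0,1]$. They are reflexive, so all their operators are weak$^*$-weak$^*$ continuous, and Question \ref{q1} has a negative answer even for adjoint operators.

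We begin with $\omega$. As far as we recall, hypercyclic operators on $\omega$ which are not chaotic were already found by the authors of \cite{DFGP}. What matters here is the presence of small periodic sets.

\begin{lemma}\label{omega}
There is a mixing operator on $\omega$ with dense small periodic sets and no nonzero periodic point.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra of rational functions whose finite poles are roots of unity. It has countable dimension, so its algebraic dual, with the topology of pointwise convergence, is isomorphic to $\omega$. Let $T$ be the transpose of multiplication by $z$. Since $z^k-1$ is invertible in $\mathcal A$, the operator $T^k-I$ is injective for every $k\ge1$.

A finite-dimensional subspace $F\subset\mathcal A$ is contained in $q^{-1}\spa\{1,z,\dots,z^{d-1}\}$ for some polynomial $q$ and some $d$. For each $k\ge d$ the subspaces $z^{jk}F$, $j\ge0$, are linearly independent. So there is a functional $x$ for which all the restrictions $(T^{jk}x)|_F$ are arbitrarily prescribed. This gives both mixing and dense small periodic sets.
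\end{proof}

The remaining cases follow from one construction. We denote by $(\|\cdot\|_r)_{r\ge1}$ an increasing fundamental sequence of seminorms on $X$.

\begin{proposition}\label{resonance}
Let $X=E\oplus H$ be a separable Fr\'echet space. Suppose that $E$ is infinite-dimensional and has an unconditional basis and a continuous norm, and that $H$ has an unconditional Schauder decomposition $(H_m)_{m\ge1}$, some of whose terms may be zero. Then $X$ supports a hypercyclic operator with dense small periodic sets. The operator can be chosen without nonzero periodic points if the following holds:
\begin{itemize}
\item[(N)] for every $r$ there is $s(r)$ such that, for every $\varepsilon>0$, infinitely many $H_m$ contain a vector $y$ with $\|y\|_r\le\varepsilon$ and $\|y\|_{s(r)}\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
We give the proof under (N). For the first assertion, omit Step 3 below and everything that refers to it.

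Normalize the basis $(e_n)$ of $E$ in a continuous norm, and extend the coordinate functionals by zero on $H$. By the Banach--Steinhaus theorem, $|x|_\infty=\sup_n|e_n^*(x)|$ is a continuous seminorm on $X$. Let $P_m$ be the projection of $X$ onto $H_m$. We fix:
\begin{itemize}
\item a dense sequence $(x_l)$ of vectors with finite support in the $e_n$ and the $H_m$;
\item a number $\zeta\in\zT$ which is not a root of unity;
\item an enumeration $(\lambda_i,n_i)_{i\ge1}$ of the pairs formed by a root of unity and a positive integer;
\item a sequence $(i_N)_{N\ge1}$ in which every positive integer occurs infinitely often.
\end{itemize}

The operator will be
\[
T=\Delta+\sum_{N\ge1}(K_N+R_N).
\]
Here $\Delta$ multiplies each $e_n$ by a unimodular scalar and each $H_m$ by a unimodular scalar $d_m$, so it is continuous by unconditionality. The terms $K_N$ and $R_N$ have finite rank and satisfy
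\begin{equation}\label{small}
\|K_Nx\|_N\le2^{-N}|x|_\infty,\qquad\|R_Nx\|_N\le2^{-N}|x|_\infty\qquad(x\in X).
\end{equation}
Thus $T$ is continuous.

At each moment of the construction, finitely many $e_n$ and $H_m$ have been \emph{used}, meaning that their diagonal entries have been fixed. We keep a finite-dimensional space $F$, initially $\{0\}$, which is the sum of the span of the used $e_n$ and of subspaces of the used $H_m$. The finite rank terms defined so far take values in $F$ and involve only the functionals $e_n^*$ with $e_n$ used. Together with $\Delta$ they define an operator $T_F$ on $F$, and $F$ will always be spanned by eigenvectors of $T_F$ with unimodular eigenvalues. Stage $N$ has three steps.

\medskip\noindent\emph{Step 1.}
Add to $F$ the vectors $e_N$ and $e_{n_{i_N}}$ and the components of $x_N$. Give the entry $\zeta$ to the newly used $e_n$ and $H_m$. The vectors that are new to $F$ are eigenvectors.

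\medskip\noindent\emph{Step 2.}
Let $u_1,\dots,u_h$ be a basis of $F$ with $T_Fu_j=\mu_ju_j$. Rescale it so that each of $x_1,\dots,x_N$ has the form $\sum_ja_ju_j$ with $\sum_j|a_j|\le1$. Take $2h$ unused basis vectors $e_j^+,e_j^-$, and $\eta>0$ with $\eta\|e_j^\pm\|_N\le2^{-N}$. Choose an integer $Q_N\ge1$ and numbers $\mu_j^\pm$ with
\[
(\mu_j^\pm)^{Q_N}=\pm1,\qquad\mu_j^\pm\notin\{\lambda_1,\dots,\lambda_N\}.
\]
Give $e_j^\pm$ the entry $\mu_j^\pm$, add it to $F$, and put
\[
K_N=\sum_{j,\pm}\frac{\mu_j^\pm-\mu_j}{\eta}\,(e_j^\pm)^*\otimes u_j,\qquad u_j^\pm=u_j+\eta e_j^\pm.
\]
The $u_j$ remain eigenvectors, and $T_Fu_j^\pm=\mu_j^\pm u_j^\pm$. By taking $Q_N$ large we can take $\mu_j^\pm$ as close to $\mu_j$ as we wish. We do this so that \eqref{small} holds for $K_N$ and
\begin{equation}\label{later}
\|P_{m_L}K_Nx\|_N\le2^{-N}\,|\lambda_{i_L}-d_{m_L}|\,|x|_\infty\qquad(x\in X,\ L<N),
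\end{equation}
where $m_L$ is the index chosen in Step 3 of stage $L$.

\medskip\noindent\emph{Step 3.}
Put $\lambda=\lambda_{i_N}$ and $n=n_{i_N}$. Let $M_N\ge1$ be an upper bound for $|u_j^\pm|_\infty$ over all stages up to $N$. By (N) there are an unused $H_{m_N}$ and $y_N\in H_{m_N}$ with
\begin{equation}\label{yN}
M_N\|y_N\|_{i_N}\le2^{-N},\qquad\|y_N\|_{s(i_N)}\ge1.
\end{equation}
Choose $d=d_{m_N}\in\zT$ which is neither a root of unity nor an eigenvalue of $T_F$, and put
\[
R_N=(\lambda-d)\,e_n^*\otimes y_N.
\]
We take $d$ so close to $\lambda$ that \eqref{small} holds for $R_N$ and
\begin{equation}\label{nonresonant}
M_N\,\frac{|\lambda-d|}{|\mu-d|}\,\|y_N\|_N\le2^{-N}
\end{equation}
for every $\mu\ne\lambda$ among the numbers $\mu_j^\pm$ of stages up to $N$. Add $y_N$ to $F$. The enlarged space is spanned by eigenvectors, namely $y_N$ and the vectors $u+\frac{\lambda-d}{\mu-d}e_n^*(u)y_N$, where $u$ runs through the old eigenvectors and $\mu$ is the eigenvalue of $u$.

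\medskip
This completes the construction; any $H_m$ that is never used receives the entry $\zeta$. Observe that $T=\Delta$ on $H$, and that no $d_m$ is a root of unity.

\medskip\noindent\emph{Hypercyclicity and small periodic sets.}
Let $u=u_j^\pm$ and $\mu=\mu_j^\pm$ come from stage $N$. We have $K_Lu=0$ for $L>N$, so $Tu=\mu u+\sum_{L\ge N}R_Lu$. Since $Ty_L=d_{m_L}y_L$, induction on $t\ge0$ gives
\[
T^tu=\mu^tu+\sum_{L\ge N}e^*_{n_{i_L}}(u)\,\frac{\lambda_{i_L}-d_{m_L}}{\mu-d_{m_L}}\,\big(\mu^t-d_{m_L}^t\big)\,y_L .
\]
The $L$-th term has seminorm $\|\cdot\|_N$ at most $2^{1-L}$. If $\mu\ne\lambda_{i_L}$, this follows from \eqref{nonresonant}. If $\mu=\lambda_{i_L}$, then $i_L>N$ by Step 2, and it follows from \eqref{yN}. Consequently
\[
\big\|T^tu_j^\pm-(\mu_j^\pm)^tu_j\big\|_N\le5\cdot2^{-N}\qquad(t\ge0).
\]
For $l,l'\le N$ write $x_l=\sum_ja_ju_j$ and $x_{l'}=\sum_ja'_ju_j$, and put
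\[
z=\sum_j\Big(\frac{a_j+a'_j}2\,u_j^++\frac{a_j-a'_j}2\,u_j^-\Big).
\]
In the seminorm $\|\cdot\|_N$, the vector $T^{qQ_N}z$ is within $10\cdot2^{-N}$ of $x_l$ for every even $q\ge0$, and of $x_{l'}$ for every odd $q$. As $N$ is arbitrarily large, $T$ is topologically transitive, and it has dense small periodic sets by Theorem \ref{CM}(a).

\medskip\noindent\emph{Absence of periodic points.}
If $T$ has a nonzero periodic point, then $Tx=\lambda x$ for some $x\ne0$ and some root of unity $\lambda$. Such an $x$ is not in $H$, so $e_n^*(x)\ne0$ for some $n$. Let $(\lambda,n)=(\lambda_i,n_i)$, and let $L\ge s(i)$ be one of the infinitely many stages with $i_L=i$. The space $H_{m_L}$ was unused before Step 3 of stage $L$. Hence applying $P_{m_L}$ to $Tx=\lambda x$ gives
\[
(\lambda-d_{m_L})P_{m_L}x=(\lambda-d_{m_L})\,e_n^*(x)\,y_L+\sum_{N>L}P_{m_L}K_Nx.
\]
By \eqref{later} and \eqref{yN},
\[
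\|P_{m_L}x\|_{s(i)}\ge|e_n^*(x)|-2^{-L}|x|_\infty.
\]
The indices $m_L$ are distinct and $P_mx\to0$, so this is impossible for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frechet}]
Suppose first that $X=\ell_p(Y)$; the case of $c_0(Y)$ is the same. Write $Y=\zC\oplus Y'$, so that $X=\ell_p\oplus\ell_p(Y')$ with $Y'$ not normable. No continuous seminorm of $Y'$ dominates all the others. Therefore (N) holds when $H_m$ is the $m$-th copy of $Y'$, and Proposition \ref{resonance} applies.

Suppose now that $X$ has an unconditional basis $(e_n)$. We may assume that the seminorms $\|\cdot\|_r$ do not increase when the coordinates are multiplied by scalars of modulus at most one.

Assume that $X$ has a continuous norm. Then we may take all the $\|\cdot\|_r$ to be norms. For each $r$ choose $s(r)$ such that $\|\cdot\|_{s(r)}/\|\cdot\|_r$ is unbounded on $X$. The two norms are equivalent on $\spa\{e_1,\dots,e_n\}$, so for every $n$ the ratio is still unbounded on $\spa\{e_{n+1},e_{n+2},\dots\}$. We can therefore choose successive finite blocks of the basis, with gaps between them, whose spans $H_m$ satisfy (N). Let $E$ be the closed span of the remaining basis vectors, and apply Proposition \ref{resonance}.

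Assume finally that $X$ has no continuous norm, and put $I_r=\{n:\|e_n\|_r\ne0\}$. If every $I_r$ is finite, then $X\cong\omega$ and Lemma \ref{omega} applies. Otherwise fix $r$ with $I_r$ infinite. The closed span $E$ of $\{e_n:n\in I_r\}$ has a continuous norm, so the first assertion of Proposition \ref{resonance} gives a hypercyclic operator $S$ on $X$ with dense small periodic sets.

Since $X$ has no continuous norm, the complement of every $I_q$ is infinite. Choose distinct indices $n_q\notin I_q$. The vectors $e_{n_q}$ span a complemented copy of $\omega$, whence $X\cong\omega\oplus X$. Let $R$ be the operator of Lemma \ref{omega}. The operator $R\oplus S$ is hypercyclic because $R$ is mixing, and it has dense small periodic sets. All its periodic points lie in $\{0\}\oplus X$, so it is not chaotic.
\end{proof}

We are ready to assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
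Theorem \ref{CM} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv), and Proposition \ref{borel} gives (i)$\Rightarrow$(v). If $X$ is not normable, then (iii) fails by Theorem \ref{frechet}.

It remains to show that (iv) and (v) fail when $X$ is a non-reflexive Banach space. By Theorem \ref{trees} and Corollary \ref{nocriterion}, it is enough to check that $X$ satisfies the hypothesis of Theorem \ref{trees}. This is clear if $X$ is $\ell_p(Y)$ or $c_0(Y)$ with $Y$ not reflexive. If $Y$ is reflexive, then $X$ must be $\ell_1(Y)$ or $c_0(Y)$, and it contains a complemented copy of $\ell_1$ or $c_0$. A non-reflexive Banach lattice contains a copy of $c_0$ or a sublattice isomorphic to $\ell_1$, and such a sublattice is complemented \cite[Theorem 2.4.15 and Proposition 2.3.11]{MN}; for a complex lattice one applies this to the real part. In a separable space every copy of $c_0$ is complemented. Finally, a Banach space with an unconditional basis is isomorphic to a Banach lattice.
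\end{proof}

\section{Final comments and questions}\label{final}

Theorem \ref{main} is false for general separable Banach spaces, even among those which support chaotic operators.

\begin{proposition}\label{quasi}
If $X$ is a separable Banach space with $\dim X^{**}/X<\infty$, then every $\kAP$-hypercyclic operator on $X$ is chaotic.
\end{proposition}

\begin{proof}
Let $q$ be the characteristic polynomial of the operator induced by $T^{**}$ on $X^{**}/X$. Then $q(T^{**})$ maps $X^{**}$ into $X$, and it maps periodic points of $T^{**}$ to periodic points of $T$. By Theorem \ref{CM}(c), the closure of the set of periodic points of $T$ contains $q(T)X$. This range is dense, because $T$ is hypercyclic and $q\ne0$ \cite[Theorem 2.54]{GEP}.
\end{proof}

The direct sum of $\ell_2$ and the complex James space is such a space. It is not reflexive, and it supports chaotic operators because it has an unconditional Schauder decomposition \cite{DFGP}. So some hypothesis which repeats the non-reflexive part infinitely often is needed. We have not found the exact condition for arbitrary spaces.

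\begin{question}
Let $X$ be a separable complex Banach space with an unconditional Schauder decomposition none of whose tails is reflexive. Does $X$ support a hypercyclic operator with dense small periodic sets which is not chaotic?
\end{question}

\begin{question}
Is there a non-normable Fr\'echet space which supports a chaotic operator, and on which every $\kAP$-hypercyclic operator is chaotic?
\end{question}

In Theorem \ref{main}, chaos is Borel only when it coincides with $\kAP$-hypercyclicity. We do not know whether this is always so.

\begin{question}
Is there a separable Banach space on which the chaotic operators form a Borel set different from the set of $\kAP$-hypercyclic operators?
\end{question}

The resulting picture is summarized below.
\[
\boxed{\text{Chaos}}\ \Longrightarrow\
\boxed{\begin{array}{c}\text{Hypercyclicity and}\\\text{dense small periodic sets}\end{array}}\ \Longrightarrow\
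\boxed{\kAP\text{-hypercyclicity}}
\]
Both arrows can be reversed on reflexive Banach spaces \cite{CM}, and on quasi-reflexive ones by Proposition \ref{quasi}. The second arrow cannot be reversed on $c_0$ \cite{CM}. Among the spaces of Theorem \ref{main}, the first arrow can be reversed on the reflexive Banach spaces and on no others.

\end{document}
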